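\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\sep}{\mathrm{sep}}

\title[Independence of the zeros of a section]{The independence of the zeros of a section in the Picard group of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two conjectures of Koll\'ar on a very ample line bundle $L$ on a curve of genus $g\geq 1$, over any field that is not algebraic over a finite field. For all sections outside a field-locally thin set, the zeros are linearly independent in the Picard group, and they satisfy only the obvious relation modulo a given proper abelian subvariety and a given finitely generated subgroup. The result extends to singular curves. Over finitely generated fields of characteristic $0$, we show that the weak forms of the two conjectures hold on a nonempty Zariski open set, after every finite extension, precisely when $\deg L<3g$ and $\deg L<2g$, respectively. We also deduce an analogue of Dirichlet's theorem for the absolutely irreducible elements of the coordinate ring of an affine curve.
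\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq 1$ over a field $k$, and let $L$ be a very ample line bundle of degree $d$ on $C$. A general section of $L$ vanishes at $d$ distinct points $p_1,\ldots,p_d\in C(\kb)$, whose classes in the Picard group add up to $[L]$. When $k$ is \emph{locally finite}, i.e., algebraic over a finite field, all classes of degree $0$ are torsion, and the $p_i$ satisfy many further relations. Over other fields one expects that usually there are none. However, infinitely many relations have to be avoided, and so over a countable field like $\Q$ or $\Qb$ a dimension count does not produce even one such section.

This question arose in the work of Koll\'ar \cite{kollar}, who proved that a normal projective variety of dimension at least $4$ in characteristic $0$ is determined by its Zariski topology. (See \cite{klos} for a full account of the subject, and \cite{castle} for recent results over uncountable fields.) His method needs sections that are determined, up to powers and constants, by their set of zeros. This is the case when the set of zeros is irreducible, as can be arranged on varieties of dimension at least $2$ and on curves over Hilbertian fields, but not on curves over $\Qb$. As a substitute, he proposed the following statements \cite[Section 2, Conjectures 14 and 15]{kollar}.

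\smallskip

\textbf{Conjecture.} Suppose that $k$ is not locally finite.
\begin{enumerate}[(A)]
\item For ``most'' $s\in H^0(C,L)$, the map $\bigoplus_i\Z[p_i]\longrightarrow\Pic(C_{\kb})$ is injective.
\item Let $A\subsetneq\Pic^0_C$ be an abelian subvariety, and let $\Gamma\subseteq\Pic(C)$ be a finitely generated subgroup containing $[L]$. For ``most'' $s\in H^0(C,L)$, the map
\begin{equation*}
\Bigl(\bigoplus\nolimits_i\Z[p_i]\Bigr)\Big/\Z\sum\nolimits_i[p_i]\longrightarrow\Pic(C_{\kb})\big/\langle A(\kb),\Gamma\rangle
\end{equation*}
is injective.
\end{enumerate}

\smallskip

These are the \emph{strong forms}. In the \emph{weak forms}, the $p_i$ are replaced by the closed points at which $s$ vanishes, and $\kb$ is replaced by $k$. Koll\'ar leaves the meaning of ``most'' open: he suggests that the exceptions may form a \emph{field-locally thin} set (Definition \ref{def:thin}), but adds that some heuristics point the other way. He discusses the example of a plane cubic, and notes that (B) would allow his method to reach threefolds. Over a Hilbertian field, sections satisfying the weak forms are supplied by Hilbert's irreducibility theorem; we do not know of a proof of either conjecture in general.

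We prove both conjectures, in the strong form and in every characteristic, with a field-locally thin set of exceptions (Theorem \ref{th:kollar}). In fact, we allow singular curves, incomplete linear systems and groups $\Gamma$ of finite rank (Theorem \ref{th:main}). We then ask when ``most'' can be taken to mean ``all outside a proper closed subset''. For the weak forms, over finitely generated fields of characteristic $0$, we give a complete answer: this is possible over every finite extension of $k$ if and only if $d<3g$ in the case of (A), and if and only if $d<2g$ in the case of (B) (Theorem \ref{th:threshold}).

The proof rests on the fact that the relations among the $p_i$ form a Galois module. This idea is well known for the roots of a polynomial \cite{smyth,girstmair}; together with bounds on torsion, it has been used to make the rank of an elliptic curve grow \cite{rohrlich,lot}. The double transitivity that we need is the first step in the proof of the uniform position theorem \cite[Chapter III, \S 1]{acgh}. The closest general result is N\'eron's specialization theorem \cite[\S 11.1]{serre}, by which sections of an abelian scheme that are generically independent remain so outside a thin set. We do not use it: our argument shows directly that, away from a closed subset, a relation can only come from a drop of the Galois group of the zeros.

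We begin in Section \ref{sect:galois} by showing that this Galois group is doubly transitive outside a thin set. In Section \ref{sect:torsion} we show that, for such a group, one unexpected relation forces the differences of the zeros to be torsion of bounded order. The conjectures are deduced in Section \ref{sect:indep}. Section \ref{sect:size} studies the size of the exceptional set, through Faltings' theorem and through heights. Finally, Section \ref{sect:dedekind} applies the main theorem to factorization in Dedekind domains (Theorem \ref{th:dirichlet}).

\section{The Galois group of the zeros}\label{sect:galois}
We fix a field $k$, a geometrically integral projective curve $X$ over $k$ (possibly singular) and a line bundle $L$ of degree $d$ on $X$. We also fix a subspace $V\subseteq H^0(X,L)$ of dimension $n+1\geq 3$ that is \emph{birational}: by this we mean that $V$ has no base points, and that the associated morphism $X\longrightarrow\PP^n$ restricts to an immersion on some nonempty smooth open subset $U$ of $X$. For instance, if $L$ is very ample and $X$ is smooth of positive genus, we can take $V=H^0(X,L)$ and $U=X$.

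We denote by $P$ the projective space of the lines of $V$, and we use the same letter for a nonzero section and for the corresponding point of $P$. All these objects descend to a finitely generated subfield $K_0$ of $k$, and we fix models over $K_0$. (``Finitely generated'' always means finitely generated over the prime field.)

The second of the following notions is taken from \cite{kollar}.
\begin{defin}\label{def:thin}
Let $K$ be a field containing $K_0$. A subset of $P(K)$ is \emph{thin} if it is contained in a finite union of sets of the following two kinds:
\begin{enumerate}[(a)]
\item $Z(K)$, where $Z$ is a proper closed subset of $P_K$;
\item the image of $Y(K)$, where $Y$ is a connected finite \'etale cover, of degree at least $2$, of an open subset of $P_K$.
\end{enumerate}
A set $T\subseteq P(k)$ is \emph{field-locally thin} if $T\cap P(K)$ is thin for every finitely generated field $K$ with $K_0\subseteq K\subseteq k$.
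\end{defin}

Hilbert's irreducibility theorem holds over every infinite finitely generated field $K$ \cite[Theorem 13.4.2]{fried-jarden}: that is, the complement of a thin subset of $P(K)$ is Zariski dense. If $k$ is not locally finite, then it contains such a field $K\supseteq K_0$. In this case, therefore, the complement of a field-locally thin set is Zariski dense in $P$, even when $k$ is algebraically closed.

Let $\Omega\subseteq P$ be the locus of the sections whose zero scheme is \'etale and contained in $U$, and set
\begin{equation*}
I_2:=\{(s,p,q)\in\Omega\times U\times U\mid p\neq q,\ s(p)=s(q)=0\}.
\end{equation*}

\begin{lemma}\label{lemma:I2}
With the notation above:
\begin{enumerate}[(a)]
\item $\Omega$ is a nonempty open subset of $P$, and $I_2\longrightarrow\Omega$ is finite \'etale of degree $d(d-1)>0$;
\item $I_2$ is geometrically integral, and $I_2\longrightarrow U\times U$ is dominant.
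\end{enumerate}
\end{lemma}
\begin{proof}
(a) The universal zero scheme $I\subseteq P\times X$ is a relative effective Cartier divisor, and so it is finite and flat of degree $d$ over $P$. The points of $I$ at which the projection is not \'etale, or that lie over $X\setminus U$, form a closed set. Its image is the complement of $\Omega$, which is thus open.

To see that $\Omega$ is not empty, we work over $\kb$. Since $V$ has no base points, the sections vanishing somewhere on the finite set $X\setminus U$ form a finite union of hyperplanes. For each $p\in U$, the sections with a multiple zero at $p$ form a linear subspace of codimension $2$, and the union of these subspaces has dimension at most $n-1$. Hence, $\Omega\neq\emptyset$.

Over $\Omega$, the scheme $I_2$ is the complement of the diagonal in $I\times_PI$, so it is finite \'etale of degree $d(d-1)$. As $\dim V\geq 3$, some nonzero section over $\kb$ vanishes at two given points, and $d\geq 2$.

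(b) If $p\neq q$ are geometric points of $U$, the evaluation of $V$ at $p$ and $q$ has rank $2$. Therefore, the equations $s(p)=s(q)=0$ define a $\PP^{n-2}$-bundle over the complement of the diagonal of $U\times U$. Both assertions follow, because $I_2$ is a nonempty open subscheme of this bundle.
\end{proof}

Let $K\supseteq K_0$ be a field and let $s\in\Omega(K)$. The zeros $p_1,\ldots,p_d$ of $s$ belong to $U(K^{\sep})$ and are permuted by $\Gal(K^{\sep}/K)$. This gives an action on $\Q^d$, which preserves the subspace
\begin{equation*}
W:=\{(m_1,\ldots,m_d)\in\Q^d\mid m_1+\cdots+m_d=0\}.
\end{equation*}

\begin{defin}
A section $s\in\Omega(K)$ is \emph{simple over $K$} if $\Gal(K^{\sep}/K)$ acts transitively on its zeros and $W$ is an irreducible representation over $\Q$.
\end{defin}

\begin{lemma}\label{lemma:simple}
A section $s\in\Omega(K)$ is simple over $K$ in each of the following cases:
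\begin{enumerate}[(a)]
\item the action on its zeros is doubly transitive;
\item the action on its zeros is transitive and $d$ is prime.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\chi$ is the character of $\Q^d$, then $\langle\chi,\chi\rangle$ is the number of orbits on ordered pairs of zeros, namely $2$. Hence, $W$ is absolutely irreducible.

(b) Some element acts as a $d$-cycle. Under this element, $W$ is isomorphic to $\Q[t]/(1+t+\cdots+t^{d-1})$, which is a field.
\end{proof}

We will need sections that are simple over a field larger than the one over which they are defined.
\begin{prop}\label{prop:thin}
Let $K_0\subseteq K\subseteq K'$ be finitely generated fields. The set of the $s\in P(K)$ that are not simple over $K'$ is thin in $P(K)$.
\end{prop}
\begin{proof}
We may disregard the sections outside $\Omega$. Let $K_1$ be the field of the elements of $K'$ that are separable algebraic over $K$; it is a finite extension of $K$. By Lemma \ref{lemma:I2}, the scheme $Y:=(I_2)_{K_1}$ is a connected finite \'etale cover of $\Omega_K$. Let $\widetilde{Y}\longrightarrow\Omega_K$ be its Galois closure, with group $H$, and let $T$ be the union of the images of $(\widetilde{Y}/H')(K)$, as $H'$ ranges over the proper subgroups of $H$. By definition, $T$ is thin.

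If $s\in\Omega(K)\setminus T$, then the decomposition group at $s$ is the whole of $H$, and thus the fibre of $Y$ over $s$ is connected. In other words, the fibre of $I_2$ over $s$ is connected over $K_1$. It remains connected over $K'$, because $K_1$ is separably closed in $K'$. This says that the absolute Galois group of $K'$ is doubly transitive on the zeros of $s$, and Lemma \ref{lemma:simple} applies.
\end{proof}

\section{Relations and torsion}\label{sect:torsion}
In this section, $K$ is a finitely generated field and $G$ is a smooth connected commutative algebraic group over $K$. The first lemma is standard; we give a proof, since we need it also for the $p$-torsion in characteristic $p$.

\begin{lemma}\label{lemma:torsion}
For every $e\geq 1$ there is an $N\geq 1$ such that $Nx=0$ for all torsion points $x\in G(\overline{K})$ with $[K(x):K]\leq e$.
\end{lemma}
\begin{proof}
We are free to replace $K$ by a finite extension.

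Suppose first that $G$ is an abelian variety. It extends to an abelian scheme $\mathcal{G}$ over a regular domain $B$, finitely generated as a ring, with quotient field $K$. If $K$ has characteristic $p>0$, we can also assume, by enlarging $K$ and localizing $B$, that the finitely many points of order $p$ of $G(\overline{K})$ are $K$-rational and extend to sections disjoint from the zero section.

Let $\mathfrak{m}$ be a maximal ideal of $B$, with residue field $\F_q$ of characteristic $\ell$, and let $N_{\mathfrak{m}}$ be the order of $\mathcal{G}(\F_{q^{e!}})$. A regular system of parameters at $\mathfrak{m}$ defines a valuation ring of $K$ that dominates $B_{\mathfrak{m}}$ and has residue field $\F_q$. Given $x$ as in the statement, extend it to a valuation ring $O$ of $K(x)$; the residue field of $O$ has degree at most $e$ over $\F_q$. By properness, $G(K(x))=\mathcal{G}(O)$, and so there is a reduction homomorphism
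\begin{equation*}
G(K(x))\longrightarrow\mathcal{G}(\F_{q^{e!}}),
\end{equation*}
whose kernel contains $N_{\mathfrak{m}}x$. This kernel has no nonzero point of finite order $r$ coprime with $\ell$, since $\mathcal{G}[r]$ is finite \'etale over $O$. Hence, the order of $N_{\mathfrak{m}}x$ is a power of $\ell$.

In characteristic $p$ we have $\ell=p$, and the kernel has no point of order $p$ by the choice of $B$; so $N:=N_{\mathfrak{m}}$ works. In characteristic $0$, we take two maximal ideals $\mathfrak{m},\mathfrak{m}'$ of different residue characteristic and set $N:=N_{\mathfrak{m}}N_{\mathfrak{m}'}$.

In general, by Chevalley's theorem we can assume that $G$ is an extension of an abelian variety by $\mathbb{G}_m^r\times G_u$, with $G_u$ unipotent. By the previous case, a fixed multiple of $x$ lies in $\mathbb{G}_m^r\times G_u$. The torsion of $G_u(\overline{K})$ has finite exponent. Moreover, only finitely many roots of unity have degree at most $e$ over $K$, as the algebraic closure of the prime field in $K$ has finite degree. This bounds the order of $x$.
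\end{proof}

For the rest of the section, we suppose that $K\supseteq K_0$, and we let $f:U_K\longrightarrow G$ be a morphism.

\begin{lemma}\label{lemma:dichotomy}
Let $s\in\Omega(K)$ be simple over $K$, with zeros $p_1,\ldots,p_d$. Suppose that there are integers $m_1,\ldots,m_d$, not all equal, such that a nonzero multiple of $\sum_im_if(p_i)$ belongs to $G(K)$. Then $f(p_i)-f(p_j)$ is torsion for all $i,j$.
\end{lemma}
\begin{proof}
Consider the Galois-equivariant linear map
\begin{equation*}
\begin{aligned}
\rho\colon\Q^d & \longrightarrow G(K^{\sep})\otimes\Q,\\
(a_1,\ldots,a_d) & \longmapsto\sum\nolimits_if(p_i)\otimes a_i,
\end{aligned}
\end{equation*}
and let $m:=(m_1,\ldots,m_d)$. By hypothesis, $\rho(m)$ is invariant. Since the $m_i$ are not all equal and the action on the zeros is transitive, there is a $\sigma$ such that $\sigma m\neq m$. Then $\sigma m-m$ is a nonzero element of $W\cap\ker\rho$. As $W$ is irreducible, $W\subseteq\ker\rho$, and this is the assertion.
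\end{proof}

Together, the two lemmas replace infinitely many possible relations with a single closed condition.
\begin{prop}\label{prop:closed}
Suppose that $Nf$ is nonconstant for every $N\geq 1$. There is a proper closed subset $Z$ of $P_K$ with the following property: if $s\in\Omega(K)\setminus Z$ is simple over $K$, with zeros $p_1,\ldots,p_d$, and a nonzero multiple of $\sum_im_if(p_i)$ belongs to $G(K)$, then $m_1=\cdots=m_d$.
\end{prop}
\begin{proof}
Let $N$ be given by Lemma \ref{lemma:torsion} for $e:=d(d-1)$, and set
\begin{equation*}
Z_2:=\{(s,p,q)\in(I_2)_K\mid Nf(p)=Nf(q)\}.
\end{equation*}
This is a proper closed subset of $(I_2)_K$, because $Nf$ is not constant and $I_2$ dominates $U\times U$. By Lemma \ref{lemma:I2}, $(I_2)_K$ is irreducible of dimension $n$. Hence, the closure $Z$ of the image of $Z_2$ in $P_K$ has dimension less than $n$.

If $s$ is simple over $K$ and satisfies a relation in which the $m_i$ are not all equal, then $f(p_1)-f(p_2)$ is torsion by Lemma \ref{lemma:dichotomy}. This point has degree at most $e$ over $K$, so it is killed by $N$. Thus, $(s,p_1,p_2)\in Z_2$ and $s\in Z$.
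\end{proof}

\section{Independent sections}\label{sect:indep}
The identity component $\Pic^0_X$ of the Picard scheme of $X$ is a smooth connected commutative algebraic group, whose $\kb$-points are the line bundles of degree $0$ on $X_{\kb}$ \cite[Section 9.2]{blr}. An abelian group $\Gamma$ has \emph{finite rank} if $\Gamma\otimes\Q$ is finite-dimensional.

\begin{defin}
Let $A$ be a closed subgroup of $(\Pic^0_X)_{\kb}$ and let $\Gamma$ be a subgroup of $\Pic(X_{\kb})$.
\begin{enumerate}[(a)]
\item The pair $(A,\Gamma)$ is \emph{admissible} if $\Gamma$ has finite rank and no positive integer kills $\Pic^0_X(\kb)/A(\kb)$.
\item A section $s\in P(\kb)$ is \emph{independent modulo $(A,\Gamma)$} if it vanishes at $d$ distinct smooth points $p_1,\ldots,p_d$ and, for all integers $m_1,\ldots,m_d$,
\begin{equation*}
\sum\nolimits_im_i[p_i]\in A(\kb)+\Gamma\quad\Longrightarrow\quad m_1=\cdots=m_d.
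\end{equation*}
\end{enumerate}
\end{defin}

If $X$ is smooth, the condition on $A$ simply says that $A$ is not the whole Jacobian.

\begin{prop}\label{prop:criterion}
Let $(A,\Gamma)$ be admissible, and let $K$ be a finitely generated field with $K_0\subseteq K\subseteq k$. There are a finitely generated field $K'$, with $K\subseteq K'\subseteq\kb$, and a proper closed subset $Z$ of $P_K$, such that every $s\in\Omega(K)\setminus Z$ that is simple over $K'$ is independent modulo $(A,\Gamma)$.
\end{prop}
\begin{proof}
Let $G:=(\Pic^0_X)_{\kb}/A$, and fix $p_0\in U(\kb)$. Let $\pi:\Pic(X_{\kb})\longrightarrow G(\kb)$ be the homomorphism that sends $M$ to the class of $M-(\deg M)[p_0]$; it is surjective and it kills $A(\kb)$. The rule $f(p):=\pi([p])$ defines a morphism $f:U_{\kb}\longrightarrow G$ with $f(p_0)=0$.

A line bundle on $X_{\kb}$ is trivial on some neighborhood of the finite set $X\setminus U$, and thus it comes from a divisor supported on $U$. It follows that $f(U(\kb))$ generates $G(\kb)$. If $Nf$ were constant for some $N\geq 1$, then $N$ would kill $G(\kb)$, against admissibility.

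Choose $\gamma_1,\ldots,\gamma_r\in\Gamma$ spanning $\Gamma\otimes\Q$, and let $K'\subseteq\kb$ be a finitely generated extension of $K$ over which $G$, $f$ and the points $\pi(\gamma_j)$ are defined. Every element of $\pi(A(\kb)+\Gamma)$ has a nonzero multiple in $G(K')$. By Proposition \ref{prop:closed}, applied over $K'$, there is a nonzero homogeneous polynomial $F$ with coefficients in $K'$ such that every $s\in\Omega(K')$ that is simple over $K'$ and satisfies $F(s)\neq 0$ is independent modulo $(A,\Gamma)$.

Finally, write $F=\sum_j\omega_jF_j$, where the $\omega_j\in K'$ are linearly independent over $K$ and the $F_j$ are nonzero polynomials over $K$. A $K$-rational zero of $F$ is a zero of $F_1$, so we can take as $Z$ the set of zeros of $F_1$.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a geometrically integral projective curve over a field $k$ that is not locally finite. Let $V\subseteq H^0(X,L)$ be birational, and let $(A,\Gamma)$ be admissible. Then the set of the $s\in P(k)$ that are not independent modulo $(A,\Gamma)$ is field-locally thin. In particular, the independent sections defined over $k$ are Zariski dense in $P$.
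\end{theorem}
\begin{proof}
Let $K$ be a finitely generated field between $K_0$ and $k$, and take $K'$ and $Z$ as in Proposition \ref{prop:criterion}. A section $s\in P(K)$ that is not independent either belongs to $Z$ or is not simple over $K'$. By Proposition \ref{prop:thin}, these sections form a thin set. The density follows from the discussion after Definition \ref{def:thin}.
\end{proof}

The hypotheses on $k$ and $A$ cannot be removed. If either of them fails, then $\Pic^0_X(\kb)/A(\kb)$ is a torsion group; a nonzero multiple of $[p_1]-[p_2]$ then lies in $A(\kb)$, and no section is independent.

\begin{theorem}\label{th:kollar}
Conjectures \textup{(A)} and \textup{(B)} hold, in both the weak and the strong form, for all sections outside a field-locally thin set.
\end{theorem}
\begin{proof}
We apply Theorem \ref{th:main} with $X=C$ and $V=H^0(C,L)$. The pair $(A,\Gamma)$ of (B) is admissible, because $\Pic^0_C/A$ is a nonzero abelian variety. For a section that is independent modulo $(A,\Gamma)$, the map in (B) is injective by definition.

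Since $g\geq 1$, the pair $(0,0)$ is admissible too. If $s$ is independent modulo $(0,0)$ and $\sum_im_i[p_i]=0$, then all the $m_i$ are equal, and taking degrees we see that they vanish. This proves (A).

An independent section has $d$ distinct zeros. Hence, over $\kb$, the closed points at which it vanishes become the sums of the $p_i$ over the blocks of a partition of $\{1,\ldots,d\}$. A relation among the closed points thus gives a relation among the $p_i$ with the same set of coefficients, and the weak forms follow from the strong ones.
\end{proof}

If $k$ is a number field, a thin subset of $P(k)$ has density $0$ when points are ordered by height \cite[\S 13.1]{serre}. In this case, therefore, the conjectures hold for a set of sections of density $1$.

\section{The size of the exceptional set}\label{sect:size}
A thin set can be Zariski dense, and it is natural to ask whether this really happens for the exceptional set. In this section, $C$ is a smooth, projective, geometrically connected curve of genus $g\geq 1$ with Jacobian $J$, the line bundle $L$ is very ample, $V=H^0(C,L)$ and $U=C$. Up to and including Corollary \ref{cor:prime}, the field $k$ is finitely generated of characteristic $0$, and we take $K_0=k$.

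We use Faltings' theorem \cite{faltings} in the following form: an irreducible closed subvariety of an abelian variety over $k$, whose $k$-points are Zariski dense, is a translate of an abelian subvariety.

For $1\leq e\leq d-1$, let $S_e$ be the variety of the pairs $(s,E)$, where $s\in\Omega$ and $E$ is the sum of $e$ distinct zeros of $s$. It is a finite \'etale cover of $\Omega$, and it maps to the symmetric power $C^{(e)}$.

\begin{prop}\label{prop:small}
Let $1\leq e<\min\{g,d\}$. The sections $s\in P(k)$ that vanish at a closed point of degree $e$ are not Zariski dense.
\end{prop}
\begin{proof}
Suppose they are dense. Then $S_e(k)$ is dense in some connected component $Y$ of $S_e$. Fix $(s_0,E_0)\in Y(k)$, and consider the morphism
\begin{equation*}
\begin{aligned}
\psi\colon Y & \longrightarrow J,\\
(s,E) & \longmapsto[E-E_0].
\end{aligned}
\end{equation*}
The closure $A$ of its image is irreducible, contains $0$ and has a dense set of $k$-points; by Faltings' theorem, it is an abelian subvariety. Since $\psi$ factors through $C^{(e)}$, we have $\dim A\leq e<g$, and the pair $(A,\Z[E_0])$ is admissible.

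The map $Y\longrightarrow\Omega$ is finite \'etale, hence surjective. Thus, every $s\in\Omega(\kb)$ has $e$ zeros whose sum lies in $A(\kb)+[E_0]$. As $0<e<d$, no section in $\Omega$ is independent modulo $(A,\Z[E_0])$, and this contradicts Theorem \ref{th:main}.
\end{proof}

On the other hand, divisors of degree at least $g$ exist in every class, and this gives many exceptional sections.
\begin{prop}\label{prop:large}
Let $r\geq 2$ and suppose that $d\geq rg$. There are a finite extension $K$ of $k$ and a subgroup $\Gamma\subseteq\Pic(C_K)$, generated by two elements and containing $[L]$, such that the sections $s\in\Omega(K)$ whose divisor is a sum of $r$ nonzero effective divisors of $C_K$ with classes in $\Gamma$ are Zariski dense.
\end{prop}
\begin{proof}
We first note that some $x\in J(\kb)$ generates a Zariski dense subgroup. Indeed, $J_{\kb}$ is isogenous to a product $\prod_jB_j^{n_j}$, with the $B_j$ simple and pairwise non-isogenous. Each $B_j(\kb)$ has infinite rank \cite[Theorem 10.1]{frey-jarden}, while $\mathrm{End}(B_j)$ has finite rank, so $B_j(\kb)$ contains $n_j$ points that are linearly independent over $\mathrm{End}(B_j)$. The point of the product having these coordinates lies in no proper algebraic subgroup.

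Since $J(\kb)$ is divisible, there is a class $c$ of degree $1$ such that $dc=[L]$. Let $K$ be a finite extension of $k$ such that $C(K)\neq\emptyset$ and $c,x\in\Pic(C_K)$, and set $\Gamma:=\Z c+\Z x$.

Given classes $M_1,\ldots,M_{r-1}$ of degree $g$, let $M_r:=[L]-M_1-\cdots-M_{r-1}$; its degree is at least $g$. A general line bundle of degree at least $g$ has vanishing $H^1$. Hence, the tuples such that $H^1(M_i)=0$ for $1\leq i\leq r$ form a nonempty open subset $T$ of $(\Pic^g_{C_K})^{r-1}$. Let $Y\longrightarrow T$ be the bundle whose fibre is $|M_1|\times\cdots\times|M_r|$. By the Riemann--Roch theorem, this fibre is a projective space of dimension $d-rg$, and so $Y$ is irreducible of dimension
\begin{equation*}
(r-1)g+(d-rg)=d-g.
\end{equation*}
This is also the dimension of $P$, because $d\geq 2g$. The map $Y\longrightarrow P_K$ given by the sum of divisors has finite fibres, and thus it is dominant.

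The tuples $(gc+a_1x,\ldots,gc+a_{r-1}x)$, with $a_i\in\Z$, are dense in $(\Pic^g_{C_K})^{r-1}$, and for them all of $M_1,\ldots,M_r$ belong to $\Gamma$. The fibres of $Y$ over those lying in $T$ are projective spaces over $K$. Therefore, the $K$-points of these fibres are dense in $Y$, and their images are dense in $P_K$. They remain dense after intersecting with $\Omega$.
\end{proof}

\begin{theorem}\label{th:threshold}
Let $k$ be a finitely generated field of characteristic $0$.
\begin{enumerate}[(a)]
\item If $d<3g$, the weak form of \textup{(A)} holds for all $s\in P(k)$ outside a proper closed subset. If $d\geq 3g$, there is a finite extension $K$ of $k$ such that it fails on a Zariski dense subset of $P(K)$.
\item If $d<2g$, the weak form of \textup{(B)} holds for all $s\in P(k)$ outside a proper closed subset that does not depend on $A$ and $\Gamma$. If $d\geq 2g$, there are a finite extension $K$ of $k$ and a finitely generated group $\Gamma\subseteq\Pic(C_K)$ containing $[L]$ such that, for every $A$, it fails on a Zariski dense subset of $P(K)$.
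\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $d<3g$, and let $D_1,\ldots,D_t$ be the closed points at which a section $s\in\Omega(k)$ vanishes. If $t=1$ there is no relation, since $D_1$ has positive degree. If $t\geq 3$, then some $D_i$ has degree at most $d/3<g$, and such sections are not dense by Proposition \ref{prop:small}.

Suppose that $t=2$ and that $[D_1],[D_2]$ are dependent, and let $e:=\deg D_1$. By comparing degrees, we see that
\begin{equation*}
(d-e)[D_1]-e[D_2]=d[D_1]-e[L]
\end{equation*}
is a torsion point of $J(k)$. There are finitely many such points (Lemma \ref{lemma:torsion}), and multiplication by $d$ has finite fibres. Hence, $[D_1]$ belongs to a finite subset $\Phi$ of $\Pic(C_{\kb})$ that does not depend on $s$. The pairs $(s,E)\in(S_e)_{\kb}$ with $[E]\in\Phi$ form a closed set, whose image in $\Omega_{\kb}$ is closed. This image contains no section that is independent modulo $(0,\langle\Phi\rangle)$, so it is a proper subset by Theorem \ref{th:main}. As there are finitely many choices for $e$, the first assertion follows.

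Let now $d\geq 3g$, and apply Proposition \ref{prop:large} with $r=3$. For a dense set of $s\in\Omega(K)$, the divisor of $s$ is a sum of three nonzero effective divisors whose classes lie in a group with two generators, and are thus dependent. These divisors have disjoint supports, because $s\in\Omega$. We obtain a nontrivial relation among the closed points at which $s$ vanishes.

(b) If $d<2g$, a section $s\in\Omega(k)$ that vanishes at more than one closed point vanishes at one of degree less than $g$. By Proposition \ref{prop:small}, outside a proper closed subset there is a single closed point, and then the domain of the map in the weak form of (B) is zero.

If $d\geq 2g$, we apply Proposition \ref{prop:large} with $r=2$. For a dense set of sections, the sum of a nonempty proper subset of the closed points has its class in $\Gamma$, and the map is not injective.
\end{proof}

For example, a plane cubic has $d=3g$, so in this case thin sets cannot in general be replaced by closed sets in Theorem \ref{th:kollar}. Canonical curves and smooth plane curves of degree at least $4$ have $d<2g$. In prime degree, the threshold $2g$ governs the strong form as well.

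\begin{cor}\label{cor:prime}
Let $k$ be a finitely generated field of characteristic $0$, and suppose that $d$ is prime and $d<2g$. For every admissible pair $(A,\Gamma)$, all $s\in P(k)$ outside a proper closed subset are independent modulo $(A,\Gamma)$.
\end{cor}
\begin{proof}
Let $K'$ and $Z$ be given by Proposition \ref{prop:criterion} for $K=k$. By Proposition \ref{prop:small}, applied over $K'$, the sections in $\Omega(K')$ whose zeros are not all conjugate over $K'$ are not dense. The other ones are simple over $K'$ by Lemma \ref{lemma:simple}(b); those that lie in $\Omega(k)\setminus Z$ are thus independent.
\end{proof}

We do not know if the thresholds of Theorem \ref{th:threshold} are valid for the strong forms in every degree. The missing case is that of relations that are not invariant under the Galois group.

\medskip

Even when it is dense, the exceptional set of (A) has a small intersection with a general pencil. The proof is an application of the height argument of Dem'janenko and Manin \cite[\S 5.2]{serre}.
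\begin{prop}\label{prop:pencil}
Let $k=\Qb$, and let $\Lambda$ be a general line of $P$. The sections $s\in\Lambda(\Qb)$ for which the strong form of \textup{(A)} fails have bounded height. In particular, only finitely many of them have degree below any given bound.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:I2} and Bertini's theorem \cite[Th\'eor\`eme 6.10]{jouanolou}, the inverse image of a general line $\Lambda$ in $I_2$ is nonempty and irreducible. Let $Y\longrightarrow\Lambda$ be the smooth projective curve whose function field is generated by the zeros of the generic section of $\Lambda$. These zeros are morphisms $P_1,\ldots,P_d:Y\longrightarrow C$, and the Galois group of $Y$ over $\Lambda$ permutes them doubly transitively. Being conjugate and not all constant, they are all nonconstant.

For $m\in\Z^d$, let $\varphi_m:Y\longrightarrow J$ be the morphism $\sum_im_i(d[P_i]-[L])$. The $m$ such that $\varphi_m$ is constant form a saturated Galois submodule of $\Z^d$, which contains $(1,\ldots,1)$ but not $(1,0,\ldots,0)$. Since $W$ is irreducible, this submodule is $\Z(1,\ldots,1)$; on it, $\varphi_m=0$. Let $\Theta$ be a symmetric ample line bundle on $J$. Then $q(m):=\deg\varphi_m^*\Theta$ is an integer-valued quadratic form on the lattice $M:=\Z^d/\Z(1,\ldots,1)$. It is positive on the nonzero vectors, and so it is positive definite.

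Let $\widehat{h}$ be the canonical height attached to $\Theta$, and let $h$ be a height on $Y$ attached to a divisor of degree $1$. For each $m$, the ratio $\widehat{h}(\varphi_m(y))/h(y)$ tends to $q(m)$ as $h(y)\to\infty$. Applying this to a basis of $M$ and to the sums of pairs of its elements, we see that the quadratic form $m\mapsto\widehat{h}(\varphi_m(y))$ is positive definite on $M$ once $h(y)$ is large enough.

Suppose that such a point $y$ lies over $s\in\Omega$, and that $\sum_im_i[P_i(y)]=0$. Then $\sum_im_i=0$, and thus $\varphi_m(y)=0$. It follows that the $m_i$ are all equal, and hence zero. To conclude, we note that $\Lambda\setminus\Omega$ is finite, and that the height of $s$ is bounded if that of $y$ is. The last assertion is Northcott's theorem.
\end{proof}

\section{Absolutely irreducible elements}\label{sect:dedekind}
Let $R$ be a Dedekind domain, and for a nonzero $x\in R$ let $\mathcal{Z}(x)$ be the set of the maximal ideals containing $x$. A nonzero nonunit $f$ is \emph{absolutely irreducible} if every nonzero $x\in R$ with $\mathcal{Z}(x)\subseteq\mathcal{Z}(f)$ has the form $uf^t$, for a unit $u$ and an integer $t\geq 0$. Equivalently, $f$ is irreducible and none of its powers has a factorization other than the obvious one.

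Prime elements are absolutely irreducible, but they need not exist: there are none in the coordinate ring of a smooth projective curve of positive genus over $\Qb$ with one point removed. Our last result shows that Dirichlet's theorem nevertheless survives in these rings, with absolutely irreducible elements in the place of primes. Here we need Theorem \ref{th:main} for an incomplete linear system.

\begin{theorem}\label{th:dirichlet}
Let $k$ be a field that is not locally finite, let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq 1$ over $k$, and let $R$ be the coordinate ring of a nonempty affine open subset of $C$. Let $I$ be a nonzero ideal of $R$, and let $a\in R$ be such that $aR+I=R$. Then $a+I$ contains infinitely many pairwise comaximal elements that generate radical ideals and are absolutely irreducible, both in $R$ and in $R\otimes_k\kb$.
\end{theorem}
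\begin{proof}
If $I=R$, we can replace $a$ by $1$ and $I$ by a maximal ideal; hence, we can suppose that $a\notin I$. Let $E$ be the effective divisor defined by $I$, and let $S$ be the sum of the closed points of $C$ outside $\mathrm{Spec}(R)$. Choose $r$ so large that $a\in H^0(C,\mathcal{O}(rS))$ and that $rS-E$ is very ample, and set
\begin{equation*}
L:=\mathcal{O}(rS),\qquad V_0:=H^0(C,\mathcal{O}(rS-E))\subseteq I,\qquad V:=ka\oplus V_0.
\end{equation*}
As a space of sections of $L$, the space $V_0$ has base points only on $E$, where $a$ does not vanish; thus, $V$ has no base points. Outside the support of $E$, the sections of $V_0$ already define an immersion. Since $\dim V_0\geq 3$, the space $V$ is birational.

Let $\Gamma\subseteq\Pic(C_{\kb})$ be generated by the geometric points of $S$, and let $\Sigma$ be any finite set of closed points containing those of $S$. By Theorem \ref{th:main}, there is an $f\in V\setminus V_0$ that is independent modulo $(0,\Gamma)$ and, as a section of $L$, has no zeros on $\Sigma$. After multiplying by a constant, we have $f\in a+V_0\subseteq a+I$. The divisor of the function $f$ is $p_1+\cdots+p_d-rS$, with the $p_i$ distinct and outside $S$; so $f$ is a nonunit, and it generates a radical ideal in $R$ and in $R\otimes_k\kb$.

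Let $x$ be a nonzero element of $R\otimes_k\kb$ whose zeros outside $S$ are among the $p_i$. Its divisor is the sum of $\sum_im_ip_i$, with $m_i\geq 0$, and of a divisor supported on $S$. Hence, $\sum_im_i[p_i]\in\Gamma$, and all the $m_i$ are equal to the same integer $t$. The function $x/f^t$ has neither zeros nor poles outside $S$, so it is a unit of $R\otimes_k\kb$, and a unit of $R$ if $x\in R$. Thus, $f$ is absolutely irreducible in both rings.

Adding the zeros of $f$ to $\Sigma$ and repeating the construction, we obtain infinitely many such elements, any two of which are comaximal.
\end{proof}

The hypothesis on the genus is needed. In $\mathbb{C}[t]$, the absolutely irreducible elements are the polynomials of degree $1$, and the coset $1+t^2\mathbb{C}[t]$ contains none of them.

\end{document}
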